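\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\rightsquigarrow}

\title{Nash, Chains, and a Hexagon:\\ An Elementary Proof of Impossibility in Game Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much topology does it take to show that the Nash equilibria of a game may be unable to describe the long-run behavior of its players? Milionis, Papadimitriou, Piliouras and Spendlove proved, using the Conley index, that there is a game whose Nash equilibria are not the chain recurrent set of any semi-flow. We prove their theorem, with no added hypothesis, from the definition of chain recurrence and the winding number of a plane curve. The proof takes about a page and uses no index theory, homology, attractors or Lyapunov functions. It also gives their positive-measure theorem on $\epsilon$-Nash equilibria for every $0<\epsilon<1/9$, with payoffs normalized to $[0,1]$; the earlier range, up to $0.09$, rested on computer calculations. In discrete time the proof applies to maps that fix the equilibria, and an example shows that this game requires some hypothesis of that kind.
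\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium \cite{Nash}, and one would like the equilibria to describe where repeated play leads. A deterministic, memoryless rule of play is a dynamical system $\varphi$ on the space of mixed strategy profiles. Its long-run behavior takes place on its \emph{chain recurrent set} $CR(\varphi)$, the profiles to which play can return if arbitrarily small errors are allowed along the way. So one may ask: \emph{does every game have a dynamics whose chain recurrent profiles are exactly its Nash equilibria?} Milionis, Papadimitriou, Piliouras and Spendlove \cite{MPPS22} showed that the answer is no. Our contribution is an elementary proof of their theorem.

\medskip\noindent{\bf Main Result (informal)}: \emph{There is a $3\times3$ game in which every continuous-time dynamics either has a chain recurrent profile that is not an equilibrium, or has an equilibrium that is not chain recurrent.}

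\paragraph{Why is a winding number enough?}
The game is the one used in \cite{MPPS22}, due to Kohlberg and Mertens \cite{KM}. After two of its columns are exchanged, $(x,y)$ is an equilibrium exactly when $x$ and $y$ have disjoint supports. These profiles form a hexagon, and along it the plane vector $x-y$ turns once around the origin.

Suppose that this hexagon is the chain recurrent set. The winding number then shows that some profile with $x=y$ is the endpoint of arbitrarily long trajectories. Because the chain recurrent set is connected, any such endpoint is chain recurrent. But a profile with $x=y$ does not have disjoint supports, and this is the contradiction.

The argument needs only that the target set is connected, contains the hexagon, and avoids the diagonal $x=y$. These properties are easy to check for approximate equilibria too, which we do in Section~\ref{sec:approx}.

\section{Related work}

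Bena\"im, Hofbauer and Sorin \cite{BHS} first sketched the impossibility for the Kohlberg--Mertens game, by comparing the fixed point index of its equilibrium component with its Euler characteristic. The proof in \cite{MPPS22} has two stages. It uses the duality between chain components and attractors to make the equilibria the maximal attractor. It then applies the exact sequence of Conley indices of an attractor--repeller pair. The journal version \cite{MPPS23} covers both continuous and discrete time, for dynamics that fix the equilibria and have a Lyapunov function; we recover that form in Remark~\ref{rem:lyap}. Neither form prevents each individual trajectory from converging to some equilibrium \cite{BPP,Wang}.

The principle that a global attractor in a contractible space has no holes is classical in shape theory; see \cite{KR} and \cite[Proposition~3.5]{RS}. The closest recent argument is that of Soleymani, Farina, Jaillet and Piliouras \cite{SFJP}. They give a short proof, using the continuity of \v{C}ech cohomology, that a compact set with nontrivial positive-degree cohomology cannot be both pointwise fixed and uniformly attracting in a compact contractible space. Their theorem allows far more general target sets than ours. However, it takes attraction as a hypothesis, and it excludes dynamics that move along the target, which the theorem of \cite{MPPS22} allows.

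Our ingredients are familiar ones. Proposition~\ref{prop:basic} and Lemma~\ref{lem:conn} are known consequences of Conley's theory \cite{Conley}, which we prove directly from the definition. Lemma~\ref{lem:wind} is a planar case of the principle above, proved in the manner of the no-retraction theorem. The map $(x,y)\mapsto x-y$ on pairs with disjoint supports is the deleted product device of topological combinatorics \cite{Matousek}. What we add is the observation that the Kohlberg--Mertens equilibria have this form, so that the diagonal can serve as an explicit hole. As a result, we never construct a neighborhood of the equilibria or compute the cohomology of any set.

\section{Preliminaries on Game Theory}

Let $\Delta\subset\R^3$ be the probability simplex, with vertices $e_1,e_2,e_3$. In a $3\times3$ game $g=(M_1,M_2)$, a profile $(x,y)\in\Delta\times\Delta$ pays $x^TM_ky$ to player $k$. The players' \emph{regrets} are
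\[
r_1(x,y)=\max_i\,(e_i-x)^TM_1y,\qquad r_2(x,y)=\max_j\,x^TM_2(e_j-y).
\]
The set $NE_\epsilon(g)$ of $\epsilon$-Nash equilibria consists of the profiles where both regrets are at most $\epsilon$, and $NE(g)=NE_0(g)$. We call a pure strategy \emph{dominant} if it is a best response to every strategy of the opponent. A dominant strategy always attains the maximum above, so its owner's regret is affine in $x$ and affine in $y$ separately.

\section{Background on Chains and Loops}

\subsection{Chain recurrence}

A \emph{semi-flow} on a compact metric space $(X,d)$ is a continuous map $(t,p)\mapsto\varphi_t(p)$ from $[0,\infty)\times X$ to $X$ with $\varphi_0=\mathrm{id}$ and $\varphi_{s+t}=\varphi_s\circ\varphi_t$. Flows are a special case.

Given $\delta,\tau>0$, write $p\ch q$ if there is a \emph{chain} from $p$ to $q$: points $p=p_0,\dots,p_n=q$, with $n\ge1$, and times $t_1,\dots,t_n\ge\tau$ such that
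\[
d\big(\varphi_{t_i}(p_{i-1}),\,p_i\big)<\delta\qquad(i=1,\dots,n).
\]
This relation is transitive. Since the inequalities are strict, it survives small changes of $p$ and $q$. The set $CR(\varphi)$ consists of the points $p$ with $p\ch p$ for all $\delta,\tau>0$. (The weak inequalities used in \cite{MPPS22} define the same set.)

\begin{proposition}\label{prop:basic}
(a) Each $\varphi_s$ maps $CR(\varphi)$ into itself. (b) Every trajectory has a limit point, and all its limit points lie in $CR(\varphi)$.
\end{proposition}

\begin{proof}
(a) The map $\varphi_s$ is uniformly continuous and commutes with every $\varphi_t$. So it takes a chain from $p$ to $p$ with small enough jumps to a chain from $\varphi_s(p)$ to $\varphi_s(p)$ with the same times and jumps below $\delta$.

(b) Limit points exist by compactness. If $c$ is one for the trajectory of $p$, choose $s$ and $t\ge s+2\tau$ with $\varphi_s(p)$ and $\varphi_t(p)$ sufficiently close to $c$. Then $c,\ \varphi_{s+\tau}(p),\ c$ is a chain, with times $\tau$ and $t-s-\tau$.
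\end{proof}

\begin{lemma}\label{lem:conn}
If $CR(\varphi)$ is connected, then every point $z\in\bigcap_{t\ge0}\varphi_t(X)$ is chain recurrent.
\end{lemma}

\begin{proof}
Fix $\delta,\tau$ and consider the open set $U=\{q: z\ch q\}$. It contains the limit points of the trajectory of $z$, so it meets $CR(\varphi)$. Suppose that $c\in CR(\varphi)$ lies in the closure of $U$. Since $c\ch c$, we have $q\ch c$ for all $q$ near $c$. Some such $q$ is in $U$, so $c\in U$. Thus $U\cap CR(\varphi)$ is nonempty, open and closed in $CR(\varphi)$, and therefore $CR(\varphi)\subset U$.

By Proposition~\ref{prop:basic}(b), the open sets $\varphi_t^{-1}(U)$ cover $X$. Finitely many of them suffice, so there is a $T$ such that every trajectory visits $U$ by time $T$. Write $z=\varphi_{T+\tau}(w)$ and choose $t\le T$ with $\varphi_t(w)\in U$. Then $z\ch\varphi_t(w)\ch z$.
\end{proof}

\subsection{Winding number}

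The main theorem uses one fact without proof \cite[Chapter~3]{Fulton}. A loop in the plane that avoids the origin has an integer \emph{winding number}, which is unchanged by continuous deformations through such loops. It is $0$ for a constant loop, and $\pm1$ for a loop that goes once around a convex polygon with the origin in its interior.

\section{Game dynamics and the winding number}

From now on $X=\Delta\times\Delta$. In the terminology of \cite{MPPS22}, a dynamics $\varphi$ on $X$ is of {\bf Type I} for a game $g$ if it fixes every point of $NE(g)$, and of {\bf Type III} if $CR(\varphi)=NE(g)$. A Type III dynamics need not be of Type I.

Consider the set of profiles with disjoint supports, and the diagonal:
\[
H=\{(x,y)\in X: x_1y_1=x_2y_2=x_3y_3=0\},\qquad D=\{(x,y)\in X:x=y\}.
\]
They do not meet. At a point of $H$, one player uses a pure strategy and the other mixes the remaining two. Hence $H$ is the closed polygon with successive vertices
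\[
(e_1,e_2),\ (e_1,e_3),\ (e_2,e_3),\ (e_2,e_1),\ (e_3,e_1),\ (e_3,e_2).
\]
Let $\gamma:[0,1]\to H$ be a loop that goes once around it.

\begin{lemma}\label{lem:wind}
If $\varphi$ is a semi-flow on $X$ and $\varphi_t(H)\cap D=\emptyset$ for all $t\ge 0$, then some point of $D$ lies in $\bigcap_{t\ge0}\varphi_t(X)$.
\end{lemma}

\begin{proof}
The affine map $\pi(x,y)=x-y$ takes $X$ into the plane $v_1+v_2+v_3=0$ and vanishes exactly on $D$. It sends the vertices of $H$, in order, to the vertices $e_i-e_j$ of a regular hexagon centered at the origin. So $\pi\circ\gamma$ winds once around the origin.

Fix $T\geq 0$. The loops $\pi\circ\varphi_t\circ\gamma$ for $0\le t\le T$ avoid the origin, so $\pi\circ\varphi_T\circ\gamma$ also winds once. Since $X$ is convex, $\gamma$ can be shrunk to a point within $X$. Applying $\pi\circ\varphi_T$ shrinks $\pi\circ\varphi_T\circ\gamma$ to a point, and this deformation must cross the origin. Hence $D\cap\varphi_T(X)\neq\emptyset$. These compact sets decrease as $T$ grows, so they have a common point.
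\end{proof}

\begin{theorem}[Impossibility Theorem \cite{MPPS22}]\label{thm:main}
There is a game for which no semi-flow is of Type III.
\end{theorem}

\begin{proof}
Let $g$ be the Kohlberg--Mertens game as written in \cite{MPPS22}, with its first two columns exchanged:
\begin{equation}\label{eq:game}
(M_1,M_2)=\begin{pmatrix}
0,-1 & 1,1 & -1,1\\
0,0 & -1,0 & -1,0\\
0,-1 & 1,-1 & -2,-2
\end{pmatrix}.
\end{equation}
Row 1 and column 2 are dominant, and comparing with them gives
\begin{equation}\label{eq:regret}
r_1=2x_2y_2+x_3y_3,\qquad r_2=2x_1y_1+x_3y_3.
\end{equation}
Thus $NE(g)=H$.

Suppose that $CR(\varphi)=H$. By Proposition~\ref{prop:basic}(a), each $\varphi_t(H)$ lies in $H$ and so avoids $D$. Lemma~\ref{lem:wind} gives a point $z\in D\cap\bigcap_t\varphi_t(X)$. As $H$ is connected, Lemma~\ref{lem:conn} puts $z$ in $CR(\varphi)=H$. This contradicts $H\cap D=\emptyset$.
\end{proof}

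This completes the proof of the main theorem. The rest of the paper treats its variants.

\begin{remark}[Discrete time]\label{rem:discrete}
For a continuous map $f:X\to X$, put $\varphi_n=f^n$ and define chains with integer times and $\tau=1$. This gives the usual chain recurrent set of $f$. Proposition~\ref{prop:basic} and Lemma~\ref{lem:conn} keep their proofs. Lemma~\ref{lem:wind} used continuity in time only to show that $\pi\circ\varphi_T\circ\gamma$ winds once. If $f$ fixes $H$ pointwise, that loop equals $\pi\circ\gamma$, so the conclusion of the lemma still holds. Therefore \emph{no continuous map is of both Type I and Type III for the game \eqref{eq:game}.}
\end{remark}

A remark in \cite[Section~5]{MPPS22} asserts the discrete-time result for this game without assuming Type I. In that form the assertion is false.

\begin{proposition}\label{prop:tent}
There is a continuous map $f:X\to X$ with $CR(f)=H$.
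\end{proposition}

\begin{proof}
Let $\Lambda(s)=1-|1-2s|$ be the tent map of $[0,1]$. Since $\Lambda(0)=\Lambda(1)$, the rule $u(\gamma(s))=\Lambda(s)$ defines a continuous function on $H$. Extend it to $u:X\to[0,1]$ by Tietze's theorem, and set $f=\gamma\circ u$. As $f(X)$ lies in the closed set $H$, so does $CR(f)$.

The iterate $\Lambda^n$ maps each interval $[k2^{-n},(k+1)2^{-n}]$ onto $[0,1]$, so it has a fixed point there. Since $f\circ\gamma=\gamma\circ\Lambda$, the periodic points of $f$ are dense in $H$. Given $c\in H$ and a periodic point $q$ close enough to it, the sequence $c,f(q),c$ is a chain. Hence $H\subset CR(f)$.
\end{proof}

This map has degree zero on $H$, so its discrete Conley index does not detect the circle. The journal version \cite{MPPS23} assumes Type I and is not affected.

\begin{remark}[Lyapunov functions]\label{rem:lyap}
The journal formulation (see also \cite[Definition~2.1]{BPP}) follows from Lemma~\ref{lem:wind} without chains, by a standard descent argument that is also used in \cite{SFJP}. Suppose that $\varphi$, in continuous or discrete time, fixes $H$ pointwise. Suppose also that a continuous $V:X\to\R$ is constant on $H$ and satisfies $V(\varphi_1(p))<V(p)$ for $p\notin H$. Then the minimizers of $V$ are exactly the points of $H$.

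Take $z\in D\cap\bigcap_t\varphi_t(X)$. The compact set $K=\{V\ge V(z)\}$ avoids $H$, so $V-V\circ\varphi_1\ge a$ on $K$ for some $a>0$. For any $n$, write $z=\varphi_n(w)$. The points $w,\varphi_1(w),\dots,\varphi_n(w)$ all lie in $K$, so $V(w)\ge V(z)+na$. This is impossible for large $n$, and so no such $V$ exists.
\end{remark}

\section{Approximate equilibria}\label{sec:approx}

A dynamics is of {\bf Type III$_\epsilon$} for $g$ if $CR(\varphi)=NE_\epsilon(g)$. We measure $\epsilon$ in the units of \eqref{eq:game}. Those payoffs span an interval of length $3$, so the bound $1/3$ below becomes $1/9$ after normalization to $[0,1]$.

\begin{theorem}\label{thm:approx}
Let $0<\epsilon<1/3$. The game \eqref{eq:game} has no semi-flow of Type III$_\epsilon$. The same holds for every game in a nonempty open set of $3\times3$ games, and hence for a set of positive measure.
\end{theorem}

\begin{proof}
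Choose $\eta>0$ with $2\eta\le\epsilon\le\frac13-2\eta$. Let $g'$ be any game in which row 1 and column 2 are dominant and every payoff differs from that in \eqref{eq:game} by less than $\eta$. These games include \eqref{eq:game}. They also include all games sufficiently near the one obtained by adding $\eta/2$ to player 1's payoffs in row 1 and to player 2's payoffs in column 2, because there the dominance is strict. The regrets of $g'$ are affine in each of $x$ and $y$, and they differ from \eqref{eq:regret} by less than $2\eta$. We check three properties of $N=NE_\epsilon(g')$.

\emph{$N$ contains $H$.} On $H$, both regrets of $g'$ are below $2\eta\le\epsilon$.

\emph{$N$ avoids $D$.} On $D$, the regrets \eqref{eq:regret} add up to $2(x_1^2+x_2^2+x_3^2)\ge\frac23$. So one regret of $g'$ exceeds $\frac13-2\eta\ge\epsilon$.

\emph{$N$ is connected.} Let $(x,y)\in N$. With $y$ fixed, the regrets are two affine functions on the triangle $\Delta$. Choose a direction in its plane along which the first is constant. After reversing the direction if necessary, the second is nonincreasing along it. Move $x$ in this direction until it reaches a point $x'$ on the boundary of $\Delta$, say with $x'_i=0$. This path stays in $N$. Now $(x',e_i)\in H\subset N$, and the regrets are affine in $y$, so the segment from $(x',y)$ to $(x',e_i)$ also lies in $N$. Thus every point of $N$ is joined within $N$ to the connected set $H$.

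Suppose that $CR(\varphi)=N$. By Proposition~\ref{prop:basic}(a), each $\varphi_t(H)$ lies in $N$ and so avoids $D$. Lemmas~\ref{lem:wind} and~\ref{lem:conn} then give a point of $D\cap N$, a contradiction.
\end{proof}

\begin{remark}
By Remark~\ref{rem:discrete}, Theorem~\ref{thm:approx} also holds for continuous maps that fix the $\epsilon$-equilibria. At $\epsilon=1/3$ the uniform profile, which lies on $D$, becomes an $\epsilon$-equilibrium of \eqref{eq:game}, and the argument stops. The normalized value $1/9$ agrees with the computations of \cite{MPPS22}, which locate the closing of the hole between $0.09$ and $0.12$.
\end{remark}

\section{Conclusion}

The impossibility theorem rests on two facts. A connected chain recurrent set contains every point that is the endpoint of arbitrarily long trajectories, and the Kohlberg--Mertens equilibria wind around the diagonal. The same two facts cover approximate equilibria. We have not determined whether this game admits Type III$_\epsilon$ dynamics for every $\epsilon\ge1/3$.

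\end{document}
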